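\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
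\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}

\title[A direct proof of Silverman's conjecture over function fields]
{A direct proof of Silverman's conjecture for split semiabelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiples of a section of a group scheme over a curve meet the identity along a divisibility sequence of divisors. Barroero, Capuano and Turchet considered sections generating a dense subgroup of a split semiabelian variety of dimension at least two. They showed that the sequence is then bounded and that, as a conjecture of Silverman suggests, it returns infinitely often to its first term. Their proof rests on a series of theorems on unlikely intersections, each covering one type of group. We give a short proof which uses none of these theorems and which also gives their generalization to two sections. The supports are controlled by one application of the Pila--Wilkie theorem, and the multiplicities by the formal logarithm.
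\end{abstract}

\maketitle

\section{Introduction}

For an integer $a\ge2$, the numbers $d_n=a^n-1$ form a \emph{divisibility sequence}: $m\mid n$ implies $d_m\mid d_n$. Two such sequences, with multiplicatively independent bases $a$ and $b$, have few factors in common. Indeed, $\log\gcd\{a^n-1,b^n-1\}=o(n)$ by a theorem of Bugeaud, Corvaja and Zannier \cite{BCZ}. Ailon and Rudnick \cite{AR} predicted that this gcd takes its initial value infinitely often, and they established the corresponding fact for complex polynomials.

Silverman placed the question in the setting of group schemes. To a section $P$ he attached the divisor $D_P$ on the base along which $P$ meets the identity. For $P=(a,b)\in\G_m^2$, the divisor $D_{nP}$ on $\Spec\Z$ is the above gcd.

\begin{conjecture}[{\cite[Conjecture 10]{Sil05}}]\label{conj}
Consider a group scheme over $\Z$ whose generic fiber $G$ is semiabelian of dimension at least $2$, and a section $P$ whose multiples are Zariski dense in $G$. Then $D_{nP}=D_P$ for infinitely many $n\ge1$.
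\end{conjecture}

Now replace $\Spec\Z$ by a nonsingular irreducible projective curve $\calC$ over $\Qbar$. Products of two elliptic curves were treated in this setting by Silverman \cite{Sil04} and by Ghioca, Hsia and Tucker \cite{GHT}. Barroero, Capuano and Turchet then settled all split semiabelian varieties. Our first aim is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3]{BCT}}]\label{thm:main}
Let $\calG\to\calC$ be a semiabelian scheme whose generic fiber $G$ is split and has dimension at least $2$. Suppose that the multiples of $P\in G(\Qbar(\calC))$ are Zariski dense in $G$. Then:
\begin{itemize}
\item[(i)] some divisor $D$ on $\calC$ satisfies $D_{nP}\le D$ for all $n\ge1$;
\item[(ii)] the set of $n\ge1$ with $D_{nP}=D_P$ is infinite, and its complement in $\NN$ is a finite union of arithmetic progressions.
\end{itemize}
\end{theorem}

Our second aim is the version in which the identity is replaced by another section. The same argument gives it, in a form that contains part (i) above.

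\begin{theorem}[cf.\ {\cite[Theorem 1.6]{BCT}}]\label{thm:PQ}
Let $\calG$ and $P$ be as in Theorem \ref{thm:main}, and let $Q\in G(\Qbar(\calC))$ be arbitrary. Some effective divisor $D$ on $\calC$ satisfies $D_{nP-Q}\le D$ for all integers $n$ with $nP\ne Q$.
\end{theorem}

As in \cite{BCT}, one has to confine the supports to a finite set and to bound the multiplicity at each point. For the supports, \cite{BCT} uses the relative Manin--Mumford theorem when $Q=O$. In general it uses a statement of Zilber--Pink type, assembled from five cases proved in \cite{Mau,HP,BC20,BKS,BC17}, and applies it repeatedly according to the simple factors of $G$. For the multiplicities it uses the Betti map on the abelian part and a result of Ostafe \cite{Ost} on the torus. Much more general relative Manin--Mumford theorems have appeared since \cite{GH,ND}, with correspondingly harder proofs.

We quote no theorem of Manin--Mumford, Mordell--Lang, Bogomolov or Zilber--Pink type, and we never decompose $G$ into simple factors. The main point is to study the single section $R_n=nP-Q$, with $n$ as a parameter, instead of the pair $(P,Q)$ and the relations it may satisfy. The argument has three steps.
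\begin{enumerate}
\item By linear algebra, $R_n$ generates a dense subgroup for all large $n$.
\item If such a section vanishes even once, then its logarithm has the largest possible monodromy. The Pila--Wilkie theorem therefore allows it only $O(n^\varepsilon)$ zeros in a fixed compact set.
\item A zero which appears for the first time at step $n$ has $\gg n^\delta$ conjugates in such a set, for a fixed $\delta>0$. So new zeros eventually stop appearing.
\end{enumerate}
Step (3) requires $P$ to be nonconstant, and a few lines of Skolem's method deal with constant $P$. The multiplicities are bounded because the formal logarithm of $R_n$ is an affine function of $n$.

The results that we quote are stated at the start of Section \ref{sec:support}. They are two height estimates, the Pila--Wilkie theorem and the description of the monodromy of an abelian logarithm. They are not elementary, but versions of all four already underlie the works on which \cite{BCT} relies. None of them concerns unlikely intersections: they apply equally when $\dim G=1$, where Theorem \ref{thm:main} is false.

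\begin{remark}
Playing Galois orbits against point counting is the strategy of Pila and Zannier \cite{PZ}. Its use in families, together with bounded height and monodromy, is due to Masser and Zannier \cite{MZ10,MZ20}; see also \cite{BMPZ,BC20}. For $Q=O$, Section \ref{sec:support} is a compressed form of their method. That $P$ has small height at the zeros of $R_n$ is exploited in \cite{GHT}. The $p$-adic argument is the classical one of Skolem and Chabauty (cf.\ \cite{CS}), and part (ii) of Theorem \ref{thm:main} is deduced as in \cite{AR,Sil04,BCT}. What we add is the arrangement (1)--(3), which treats all split groups and all $Q$ together.
\end{remark}

\section{Setting and notation}\label{sec:setting}

We put $K=\Qbar(\calC)$ and view $\Qbar$ inside $\C$. Throughout, $\calG\to\calC$ is a smooth separated commutative group scheme, for instance a semiabelian scheme. Its generic fiber $G$ has dimension $g$ and is a \emph{split} semiabelian variety, that is, it is isogenous over $\Kbar$ to the product of an abelian variety and a torus. We call $R\in G(K)$ \emph{generating} if $\Z\cdot R$ is Zariski dense in $G$. Since $G$ is connected, the nonzero multiples of a generating point are generating.

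\begin{definition}
We identify $R\in G(K)$ with the section of $\calG$ that it defines on the largest possible open subset of $\calC$. A \emph{zero} of $R$ is a point $\gamma$ of that subset with $R(\gamma)=O$. For $R\neq O$, the divisor $D_R$ is the scheme-theoretic preimage under $R$ of the identity section.
\end{definition}

Thus $\supp D_R$ is the finite set of zeros of $R$. If $\gamma$ is a zero and $x_1,\dots,x_g$ generate the ideal of the identity section near $R(\gamma)$, then
\begin{equation}\label{eq:ord}
\ord_\gamma D_R=\min_i\,\ord_\gamma x_i(R).
\end{equation}

\subsection*{The product setting}
The study of the supports will be reduced to the case $G=A\times\G_m^\ell$, with $A$ an abelian variety; either factor may be trivial. Given $P,Q\in G(K)$, we then choose a nonempty affine open $U\subset\calC$ over which $A$ extends to an abelian scheme $\calA$ and $P,Q$ are sections of $\calA\times\G_m^\ell$. Shrinking $U$, we fix a symmetric relatively ample line bundle on $\calA$ and a trivialization of $\Lie\calA$. We also fix a closed embedding of $U$ in an affine space, and a number field $k$ over which all these data are defined. Sections over $U$ are written $R=(R_A,f_1,\dots,f_\ell)$.

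Let $h$ be the absolute logarithmic Weil height on $U(\Qbar)$ given by the embedding. On a fiber $\calA_\gamma\times\G_m^\ell$, let $\hh$ be the N\'eron--Tate height of the abelian coordinate plus the Weil heights of the toric coordinates. Then $\hh(nx)\ge n\hh(x)$ for $n\ge1$.

Let $\Delta$ be a closed disc in a chart of $U(\C)$, and put $r=2\dim A+\ell$. Near $\Delta$, the kernel of the exponential map of the fiber at $t$ is $\Omega(t)\Z^r\subset\C^g$, where $\Omega$ is a holomorphic $g\times r$ matrix. We take $\Omega$ block diagonal, the blocks being a period matrix $\Omega_A$ of $\calA$ and $2\pi i I_\ell$. The map $\Omega(t)$ is injective on $\R^r$ and sends $\C^r$ onto $\C^g$.

A section $R$ over $U$ has a holomorphic logarithm $w$ near $\Delta$, with values in $\C^g$. Analytic continuation along a loop in $U(\C)$ has the effect
\begin{equation}\label{eq:mon}
(\Omega,w)\longmapsto(\Omega M,\ w+\Omega b),\qquad M\in\mathrm{GL}_r(\Z),\quad b\in\Z^r.
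\end{equation}
The affine maps $m\mapsto Mm+b$ obtained in this way form a group. We denote by $H(R)$ its Zariski closure in the affine group of $\C^r$, and we define $H(R_A)$ likewise using $\calA$ alone.

\section{Point counting and finiteness of the support}\label{sec:support}

Until Theorem \ref{thm:support} we work in the product setting. We first state the four known results that we need.

\begin{theorem}[Silverman, Lang--N\'eron]\label{thm:heights}
For each section $R$ over $U$ there is $c>0$ with the following properties.
\begin{itemize}
\item[(a)] For all $\gamma\in U(\Qbar)$ we have $\hh(R(\gamma))\le c(1+h(\gamma))$.
\item[(b)] If $R$ is generating, then $h(\gamma)\le c(1+\hh(R(\gamma)))$ for all $\gamma\in U(\Qbar)$, unless $R$ is \emph{constant}, meaning that $G$ comes from a group $G_0$ over $\Qbar$ and $R\in G_0(\Qbar)$.
\end{itemize}
\end{theorem}

Part (a) follows from \cite[Theorem A]{Sil83}. By \cite[Theorem B]{Sil83} and the functoriality of Weil heights, $\hh(R(\gamma))/h(\gamma)$ has a limit as $h(\gamma)\to\infty$. This limit is positive unless the $f_i$ are constant and $R_A$ has canonical height $0$ over $K$. In that case $R_A$ is, up to torsion, a $\Qbar$-point of the $K/\Qbar$-trace of $A$ \cite[Chapter 6, Theorem 5.4]{Lang}, and the trace is all of $A$ because $R_A$ is generating. This is (b).

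\begin{theorem}[{\cite{GR}; see also \cite[Proposition 2.9]{Rem} and \cite{BG}}]\label{thm:small}
Let $B$ be an abelian variety over a number field $F$, with a symmetric ample line bundle $L$ and stable Faltings height $h_{\mathrm{Fal}}(B)$. Put $T=\max\{2,[F:\Q],h_{\mathrm{Fal}}(B)\}$. Every point of $B(F)$ has either finite order at most $T^\kappa$ or N\'eron--Tate height at least $T^{-\kappa}$, where $\kappa$ depends only on $\dim B$ and $\deg L$.
\end{theorem}

Estimates of this kind go back to Masser and David. The same alternative holds in $\G_m$ with $T=\max\{2,[F:\Q]\}$, by the inequality $\varphi(N)\ge\sqrt{N/2}$ and by \cite{Dob}. Moreover, $h_{\mathrm{Fal}}(\calA_\gamma)$ is bounded above when $h(\gamma)$ is, by the comparison of Faltings and theta heights \cite{Paz}. Arguing one coordinate at a time, we obtain for each $h_0$ a number $\kappa>0$ with the following property. If $h(\gamma)\le h_0$ and $d=[k(\gamma):k]$, then
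\begin{equation}\label{eq:small}
P(\gamma)\text{ has finite order at most }(2d)^\kappa\qquad\text{or}\qquad\hh(P(\gamma))\ge(2d)^{-\kappa}.
\end{equation}

Below, \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an}}$. Recall that the finite fibers of a definable family have bounded cardinality \cite[4.4]{DM}.

\begin{theorem}[{Pila--Wilkie \cite[Theorem 1.9]{PW}}]\label{thm:PW}
Let $Z\subset\R\times\R^r$ be definable and let $\varepsilon>0$. There is $c=c(Z,\varepsilon)$ such that, for all $T\ge1$, each fiber $Z_y\subset\R^r$ containing no semialgebraic set of dimension one has at most $cT^\varepsilon$ points in $\Z^r\cap[-T,T]^r$.
\end{theorem}

\begin{theorem}[Deligne, Andr\'e]\label{thm:andre}
Let $R_A$ be a section of the abelian scheme $\calA\to U$.
\begin{itemize}
\item[(a)] The linear parts of the elements of $H(R_A)$ form a reductive group, possibly disconnected.
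\item[(b)] Suppose that $R_A$ is generating. Suppose also that no nonzero homomorphism over $\overline{\C(\calC)}$, from $A$ to an abelian variety $B$ defined over $\C$, sends $R_A$ into $B(\C)$. Then $H(R_A)$ contains all translations.
\end{itemize}
\end{theorem}

Part (a) is the semisimplicity theorem \cite[4.2.6]{Del}. Part (b) is due to Andr\'e \cite[Theorem 3]{And}; see \cite[Theorem 4.1]{Ber} for a treatment that includes the constant part of $A$.

\medskip

We now carry out the three steps described in the introduction.

\begin{lemma}\label{lem:gen}
If $P$ is generating, then so is $nP-Q$ for all but finitely many integers $n$.
\end{lemma}

\begin{proof}
For $R\in G(K)$ consider the $\Q$-linear map
\[
\ev_R\colon\End_{\Kbar}(G)\otimes\Q\longrightarrow G(\Kbar)\otimes\Q,\qquad\phi\longmapsto\phi(R).
\]
A connected algebraic subgroup of $G$ is the product of an abelian subvariety and a subtorus. By Poincar\'e reducibility, every proper algebraic subgroup is therefore killed by a nonzero endomorphism. So $R$ is generating if and only if $\ev_R$ is injective.

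The source of these maps has finite dimension, so we may regard $\ev_P$ and $\ev_Q$ as matrices. Some maximal minor of $\ev_P$ is nonzero. The corresponding minor of $\ev_{nP-Q}=n\ev_P-\ev_Q$ is then a nonzero polynomial in $n$.
\end{proof}

\begin{lemma}\label{lem:trans}
If a generating section $R$ over $U$ has a zero $\gamma\in U$, then $H(R)$ contains all translations of $\C^r$.
\end{lemma}

\begin{proof}
Suppose that a homomorphism $\phi$ from $G$ to $\G_m$, or to a constant abelian variety, sends $R$ to a constant. It extends to a homomorphism of group schemes over a finite cover of $U$, and evaluation above $\gamma$ shows that the constant is the identity. As $R$ is generating, $\phi$ is trivial. This has two consequences. First, Theorem \ref{thm:andre}(b) applies to $R_A$. Second, no nontrivial monomial in the $f_i$ is constant, so the integer vectors $\nu_s=(\ord_sf_1,\dots,\ord_sf_\ell)$, for $s\in\calC\setminus U$, span $\C^\ell$.

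The group $H(R)$ lies in $H(R_A)\times\C^\ell$ and projects onto $H(R_A)$. The kernel of this projection is a linear subspace $N\subset\C^\ell$, and it suffices to prove that $N=\C^\ell$. The second projection induces a homomorphism of algebraic groups $\chi\colon H(R_A)\to\C^\ell/N$. Since $H(R_A)$ contains all translations, the stabilizer in it of any point is isomorphic to the reductive group of linear parts. Hence $\chi$ vanishes on every element that has a fixed point.

A small loop around $s\in\calC\setminus U$, joined to $\Delta$ by a path, gives an element $(\tau_s,\nu_s)\in H(R)$. For some $e\ge1$, the section $eR_A$ passes through the identity component of the fiber at $s$ of the N\'eron model. The relative exponential map is a local biholomorphism whose image contains this component, so $eR_A$ has a single-valued logarithm near $s$. Write it as $ew_A+\Omega_Aj$, where $w_A$ is the logarithm of $R_A$ and $j$ is an integer vector. By \eqref{eq:mon}, $\tau_s$ fixes $j/e$. Thus $\chi(\tau_s)=0$, that is, $\nu_s\in N$. As the $\nu_s$ span $\C^\ell$, we are done.
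\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $g\ge2$ and that $R_n=nP-Q$ is generating for all $n\ge1$. For every compact $E\subset U(\C)$ and every $\varepsilon>0$, the number of zeros of $R_n$ in $E$ is $O(n^\varepsilon)$.
\end{proposition}

\begin{proof}
We may take $E$ to be a disc $\Delta$ as in Section \ref{sec:setting}. Choose logarithms $w_P,w_Q$ of $P,Q$ and put $w_n=nw_P-w_Q$. The set
\[
Y=\{(n,m,t)\in\R\times\R^r\times\Delta:\ w_n(t)=\Omega(t)m\}
\]
is definable, and so is its projection $Z$ to $\R\times\R^r$. Fix an integer $n\ge1$ such that $R_n$ has a zero in $\Delta$. The zeros of $R_n$ in $\Delta$ are exactly the $t$ with $(n,m,t)\in Y$ for some $m\in\Z^r$. Here $\|m\|=O(n)$, because $\Delta$ is compact and $\Omega(t)$ is injective on $\R^r$. Each $m\in\Z^r$ comes from finitely many $t$, since $R_n\ne O$, and hence from a number of $t$ bounded independently of $n$ and $m$. By Theorem \ref{thm:PW}, it is now enough to show that $Z_n$ meets every algebraic curve $\Gamma\subset\C^r$ in a finite set.

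Let $W$ be the Zariski closure of $\Omega(\Delta)$ in the space of complex $g\times r$ matrices. The constructible set
\[
\{(X,Xm):\ X\in W,\ m\in\Gamma\}\subset W\times\C^g
\]
has dimension at most $\dim W+1<\dim W+g$. So some polynomial $F$ vanishes on it without vanishing on all of $W\times\C^g$.

Suppose that $Z_n\cap\Gamma$ is infinite. Distinct $m\in Z_n$ come from distinct $t$, so the holomorphic function $F(\Omega(t),w_n(t))$ has infinitely many zeros in $\Delta$ and vanishes identically. Analytic continuation gives
\[
F\bigl(\Omega(t)M,\ w_n(t)+\Omega(t)b\bigr)=0\qquad(t\in\Delta)
\]
for all pairs $(M,b)$ arising in \eqref{eq:mon}, and hence for all pairs in $H(R_n)$. By Lemma \ref{lem:trans} we may take $M=I$ and any $b\in\C^r$. Thus $F$ vanishes on $\Omega(\Delta)\times\C^g$, and so on $W\times\C^g$, a contradiction.
\end{proof}

We return to an arbitrary split $G$.

\begin{theorem}\label{thm:support}
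Suppose that $g\ge2$, and let $P,Q\in G(K)$ with $P$ generating. The union of the sets $\supp D_{nP-Q}$, over all integers $n$ with $nP\ne Q$, is finite.
\end{theorem}

\begin{proof}
Each of these sets is finite, and $P$ may be exchanged with $-P$. So it suffices to find $n_0$ such that the sections $R_n=nP-Q$ with $n>n_0$ have finitely many zeros in all. To prove this we may pass to a finite cover of $\calC$, discard finitely many points and apply an isogeny, since an isogeny takes generating points to generating points and loses no zeros. We are thus in the product setting. By Lemma \ref{lem:gen}, after replacing $Q$ by $Q-n_0P$ we may assume that $R_n$ is generating for all $n\ge1$.

Let $\gamma\in U(\Qbar)$ be a zero of some $R_n$ with $n\ge1$, and take $n$ minimal. It is enough to bound $n$ independently of $\gamma$.

Assume first that $P$ is not constant. Theorem \ref{thm:heights} gives
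\[
h(\gamma)\le c\bigl(1+\hh(P(\gamma))\bigr),\qquad n\,\hh(P(\gamma))\le\hh(Q(\gamma))\le c\bigl(1+h(\gamma)\bigr).
\]
We may suppose that $n\ge2c^2$. Then $h(\gamma)\le h_0:=2c+1$ and $\hh(P(\gamma))\le c(1+h_0)/n$. If $P(\gamma)$ is torsion, its order is at least $n$, by the minimality of $n$. With $d=[k(\gamma):k]$, both alternatives in \eqref{eq:small} therefore give
\[
n\ll d^{\kappa}.
\]
The $d$ conjugates $\gamma'$ of $\gamma$ over $k$ are zeros of $R_n$. By the definition of the height, their sup norms satisfy $\sum_{\gamma'}\log^+\|\gamma'\|\le d\,[k:\Q]\,h_0$. So at least $d/2$ of them lie in
\[
E=\{t\in U(\C):\ \log^+\|t\|\le2[k:\Q]h_0\},
\]
which is compact because $U$ is closed in affine space. Proposition \ref{prop:count} with $\varepsilon=1/(2\kappa)$ gives $d\ll n^{1/(2\kappa)}$. Hence $n\ll n^{1/2}$, and $n$ is bounded.

Assume now that $P$ is constant. Enlarging $k$, we have $P\in G_0(k)$ with $G_0=A_0\times\G_m^\ell$. The point $nP=Q(\gamma)$ lies in the Zariski closure $V$ of the image of $Q\colon U\to G_0$, and $\dim V\le1<g$. We show that $V$ contains only finitely many multiples of $P$. Choose a place $v$ of $k$, above a prime $p$, at which the toric coordinates of $P$ are units. Then $P$ lies in the compact $p$-adic Lie group $A_0(k_v)\times(\mathcal O_v^\times)^\ell$. So for some $b\ge1$ the exponential map extends $j\mapsto jbP$ to an analytic map on $\Z_p$. If $V$ contained infinitely many multiples of $P$, then for some $a$ the integers $j$ with $aP+jbP\in V$ would accumulate at some $j_0\in\Z_p$. The local equations of $V$ would then vanish at $aP+jbP$ for all $j$ near $j_0$. So $V$ would contain a translate of $\Z\cdot p^ibP$ for some $i$. This is impossible, because $p^ibP$ is generating.
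\end{proof}

\begin{remark}
For a reader who does wish to quote the Zilber--Pink statement \cite[Theorem 3.1]{BCT}, Lemma \ref{lem:gen} alone replaces the case analysis that follows it. Multiply $(P,Q)$ by a positive integer so that the Zariski closure $G'\subset G^2$ of its multiples is connected. For large $n$, the lemma shows that $(x,y)\mapsto nx-y$ maps $G'$ onto $G$. The kernel has codimension $g\ge2$ in $G'$, so one application of that statement to $G'$ suffices.
\end{remark}

\section{Bounding the multiplicity}

This section uses only that $\calG$ is smooth and commutative, in characteristic zero. Fix $\gamma\in\calC(\Qbar)$, and let $G^\gamma\subset G(K)$ be the subgroup of points having a zero at $\gamma$. Part (1) below extends \cite[Lemma 4]{Sil04}, and it is proved in another way in \cite[Lemma 4.1]{BCT}.

\begin{proposition}\label{prop:mult}
Let $P,Q\in G(K)$ with $P$ nontorsion. Define $b=b_\gamma\ge0$ by $b\Z=\{n\in\Z:nP\in G^\gamma\}$.
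\begin{enumerate}
\item For $n\ne0$, the order $\ord_\gamma D_{nP}$ equals $\ord_\gamma D_{bP}$ if $n\in b\Z$, and equals $0$ otherwise.
\item The orders $\ord_\gamma D_{nP-Q}$, for $n\in\Z$ with $nP\ne Q$, are bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be a uniformizer at $\gamma$. In the coordinates $x=(x_1,\dots,x_g)$ of \eqref{eq:ord}, addition on $\calG$ is given by a commutative formal group law over $\Qbar[[t]]$. This ring is a $\Q$-algebra, so the law has a logarithm with coefficients in $\Qbar[[t]]$, of the form $x+(\text{terms of degree at least $2$ in $x$})$; see \cite[\S11]{Haz}. For $R\in G^\gamma$ the $x_i(R)$ are divisible by $t$. Substituting them in the logarithm gives a homomorphism $\lambda\colon G^\gamma\to\Qbar[[t]]^g$, and by \eqref{eq:ord}
\[
\ord_\gamma D_R=\ord_t\lambda(R)\qquad(R\in G^\gamma,\ R\ne O),
\]
where the order of a vector is the least order of its entries. Part (1) follows from $\lambda(jbP)=j\lambda(bP)$.

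For (2), the set of $n$ with $nP-Q\in G^\gamma$ is empty or a coset $a+b\Z$. We may assume that it is a coset and that $b\ge1$. Then
\[
\lambda\bigl((a+jb)P-Q\bigr)=\lambda(aP-Q)+j\lambda(bP).
\]
Put $e=\ord_\gamma D_{bP}$. The coefficient of $t^e$ in $\lambda(bP)$ is a nonzero vector, so the coefficient of $t^e$ on the right vanishes for at most one $j$. Thus $\ord_\gamma D_{nP-Q}\le e$ with at most one exception.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:PQ}}

By Theorem \ref{thm:support}, all the divisors $D_{nP-Q}$ are supported in one finite set. By Proposition \ref{prop:mult}(2), their orders at each point of this set are bounded. This proves Theorem \ref{thm:PQ}, and the case $Q=O$ is part (i) of Theorem \ref{thm:main}.

For part (ii), let $S$ be the set of $\gamma$ with $b_\gamma\ge1$. It is finite by part (i). Proposition \ref{prop:mult}(1) gives, for $n\ge1$,
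\[
D_{nP}=\sum_{\gamma\in S,\ b_\gamma\mid n}e_\gamma\,(\gamma),\qquad e_\gamma=\ord_\gamma D_{b_\gamma P}\ge1.
\]
So $D_{nP}\ne D_P$ exactly when $n$ lies in one of the finitely many progressions $b_\gamma\NN$ with $b_\gamma\ge2$. None of these contains an integer congruent to $1$ modulo $\prod_{\gamma\in S}b_\gamma$. Hence $D_{nP}=D_P$ for infinitely many $n$.\qed

\begin{thebibliography}{BMPZ16}

\bibitem[AR04]{AR} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113} (2004), 31--38.

\bibitem[And92]{And} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[BC17]{BC17} F. Barroero and L. Capuano, \emph{Unlikely intersections in products of families of elliptic curves and the multiplicative group}, Q. J. Math. \textbf{68} (2017), 1117--1138.

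\bibitem[BC20]{BC20} F. Barroero and L. Capuano, \emph{Unlikely intersections in families of abelian varieties and the polynomial Pell equation}, Proc. Lond. Math. Soc. \textbf{120} (2020), 192--219.

\bibitem[BCT24]{BCT} F. Barroero, L. Capuano and A. Turchet, \emph{Greatest common divisor results on semiabelian varieties and a conjecture of Silverman}, Res. Number Theory \textbf{10} (2024). Statements are numbered as in arXiv:2205.05562.

\bibitem[BKS23]{BKS} F. Barroero, L. K\"uhne and H. Schmidt, \emph{Unlikely intersections of curves with algebraic subgroups in semiabelian varieties}, Selecta Math. \textbf{29} (2023).

\bibitem[Ber11]{Ber} D. Bertrand, \emph{Galois descent in Galois theories}, Arithmetic and Galois theories of differential equations, S\'emin. Congr. \textbf{23}, Soc. Math. France, 2011; arXiv:1007.3047.

\bibitem[BMPZ16]{BMPZ} D. Bertrand, D. Masser, A. Pillay and U. Zannier, \emph{Relative Manin--Mumford for semi-abelian surfaces}, Proc. Edinb. Math. Soc. \textbf{59} (2016), 837--875.

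\bibitem[BG19]{BG} V. Bosser and \'E. Gaudron, \emph{Logarithmes des points rationnels des vari\'et\'es ab\'eliennes}, Canad. J. Math. \textbf{71} (2019), 247--298.

\bibitem[BCZ03]{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[CS93]{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. \textbf{137} (1993), 531--559.

\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Dob79]{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[DM96]{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

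\bibitem[GH23]{GH} Z. Gao and P. Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem[GR25]{GR} \'E. Gaudron and G. R\'emond, \emph{Nombre de petits points sur une vari\'et\'e ab\'elienne}, J. Inst. Math. Jussieu (2025).

\bibitem[GHT18]{GHT} D. Ghioca, L.-C. Hsia and T. J. Tucker, \emph{A variant of a theorem by Ailon--Rudnick for elliptic curves}, Pacific J. Math. \textbf{295} (2018), 1--15.

\bibitem[HP16]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.

\bibitem[Haz78]{Haz} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[Lan83]{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[MZ10]{MZ10} D. Masser and U. Zannier, \emph{Torsion anomalous points and families of elliptic curves}, Amer. J. Math. \textbf{132} (2010), 1677--1691.

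\bibitem[MZ20]{MZ20} D. Masser and U. Zannier, \emph{Torsion points, Pell's equation, and integration in elementary terms}, Acta Math. \textbf{225} (2020), 227--312.

\bibitem[Mau08]{Mau} G. Maurin, \emph{Courbes alg\'ebriques et \'equations multiplicatives}, Math. Ann. \textbf{341} (2008), 789--824.

\bibitem[ND26]{ND} K.-H. Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian schemes}, preprint, arXiv:2609.14927.

\bibitem[Ost16]{Ost} A. Ostafe, \emph{On some extensions of the Ailon--Rudnick theorem}, Monatsh. Math. \textbf{181} (2016), 451--471.

\bibitem[Paz12]{Paz} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France \textbf{140} (2012), 19--49.

\bibitem[PW06]{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem[PZ08]{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

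\bibitem[R\'em18]{Rem} G. R\'emond, \emph{Conjectures uniformes sur les vari\'et\'es ab\'eliennes}, Q. J. Math. \textbf{69} (2018), 459--486.

\bibitem[Sil83]{Sil83} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sil04]{Sil04} J. H. Silverman, \emph{Common divisors of elliptic divisibility sequences over function fields}, Manuscripta Math. \textbf{114} (2004), 431--446.

\bibitem[Sil05]{Sil05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\end{thebibliography}

\end{document}
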